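# Completeness of Recursive Synthesis with Uncomputable Symbols using Superposition and Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deductive synthesis obtains a program from a proof about its specification. Superposition is known to be complete for this task when the program is recursion-free, even if the specification uses uncomputable symbols that the program must avoid. The corresponding question for recursive programs was left open. We answer it for arbitrary first-order specifications. We show that a recursive program whose total correctness is provable by induction exists if and only if one first-order sentence, which mentions no program, is provable by induction. This yields a sound and complete superposition calculus for recursive synthesis. It has a refutation whenever such a program exists, and every refutation, however non-constructive, compiles into a verified program. A fragment of the calculus captures exactly the specifications with primitive recursive solutions. We also show that no algorithm is complete if provable correctness is weakened to correctness in standard structures.

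## 1 Introduction

A functional specification $\forall\bar x\exists y.F[\bar x,y]$ asks for a program that maps each input $\bar x$ to a suitable output $y$. Deductive synthesis builds this program from a proof [17]. In its saturation-based form [13], the proof is found by a superposition prover, and the user may declare some symbols *uncomputable*. These symbols help to describe the task, but the program cannot call them.

Hajdu, Hozzová, Kovács and Wagner [9] proved their calculus SUPRA complete under realizability assumptions: it finds a recursion-free solution whenever there is one. They ask whether calculi with induction can give the same guarantee for recursive programs. The existing calculus for that setting [11] is only known to be sound.

**Motivating Example.** A software project has versions $0,1,2,\dots$, and we know the following.

1. Version $0$ passes a test $\mathsf{ok}$, and version $x$ does not.
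2. If a version passes and its successor fails, then the successor is to $\mathsf{blame}$.

We want a version to blame. The test is computable, while $\mathsf{blame}$ is not:
$$\forall x\exists y.\ \big(\mathsf{ok}(0)\land\neg\mathsf{ok}(x)\land\forall n.(\mathsf{ok}(n)\land\neg\mathsf{ok}(n+1)\to\mathsf{blame}(n+1))\big)\to\mathsf{blame}(y).\tag{1}$$
No fixed number of tests suffices for all $x$, so (1) has no recursion-free solution. Our calculus derives a program that walks down from $x$ until the preceding version passes (Example 3).

**Synthesis and Induction.** A proof of $\forall\bar x\exists y.F$ need not yield a program, because its witness may depend on uncomputable symbols or on undecidable case distinctions. Earlier calculi therefore restrict the proof. They block certain inferences and use induction axioms whose witnesses can be read as recursive definitions.

We leave the proof unrestricted and change the statement to be proved. A *world* is an extension of the computable data that interprets all symbols. The *uniform conjecture* says that one output is correct in all worlds. It is a first-order sentence, and we prove that it is inductively provable exactly when a verifiable recursive program exists.

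As in the recursion-free case, enumerating all programs and proofs would be a complete procedure of sorts. Our result eliminates the quantifier over programs. Any classical argument that a uniformly correct output exists already determines a program, whatever the quantifier structure of $F$.

Section 2 fixes notation. Section 3 defines the problem, shows why realizability must refer to provable correctness, and introduces the uniform conjecture. Our *main contributions* are the following.

- We give a calculus $\mathsf{SupW}$, *superposition with worlds*, and compile each of its refutations into a program whose termination and correctness are provable by induction (Section 4).
- We prove that $\mathsf{SupW}$ is complete for recursive programs under realizability assumptions (Section 5).
- We show that the form of induction used in [11], applied to the uniform conjecture, solves exactly the specifications with primitive recursive solutions (Section 5).

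Section 6 discusses related work and Section 7 concludes. Proofs omitted from the text are in the Appendix.

## 2 Preliminaries

**First-order Logic.** We use many-sorted first-order logic with equality $\simeq$. Other predicates are functions into the sort $\mathsf{bool}$, and the atom $p(\bar t)$ abbreviates $p(\bar t)\simeq\top$. Free variables of axioms are universally quantified. The empty clause is $\square$. For quantifier-free $G$, we write $\mathrm{cnf}(G)$ for an equivalent set of clauses.

**Saturation-Based Proving and Superposition.** A *derivation* from a set of axioms repeatedly adds axioms, adds consequences of present clauses, or deletes redundant clauses. It is *fair* if every axiom is eventually added and every superposition inference from persisting clauses eventually becomes redundant. A *refutation* is a derivation of $\square$.

We use two standard facts. First, for any simplification order that is total on ground terms and any well-behaved selection function, a fair derivation reaches $\square$ if and only if its axioms are unsatisfiable [3, 20]. Second, by Herbrand's theorem, one can compute from a refutation a finite unsatisfiable set of ground instances of its axioms. We call this a *Herbrand set*.

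**Arithmetic, Arrays and Induction.** The signature $\Sigma$ is split into computable symbols $\Sigma_c$ and uncomputable symbols $\Sigma_u$. An expression is *computable* if all its symbols are in $\Sigma_c$. There are finitely many basic sorts, including $\mathsf{nat}$ and $\mathsf{bool}$, and every sort $\sigma$ has an array sort $\sigma^*$.

The set $\Sigma_c$ contains $\top,\bot,0,1,+,\cdot,\le$, truncated subtraction $\dot-$, and, for every sort $\sigma$, a default constant $\delta_\sigma$ and array operations $\mathsf{get},\mathsf{put}$. Apart from these, $\Sigma$ is finite and arbitrary. The *base theory* $B$ consists of the following computable clauses:

- the axioms saying that $\mathsf{bool}$ has exactly the two elements $\top$ and $\bot$;
- the universal axioms for the non-negative part of a discretely ordered ring with $\dot-$;
- $\mathsf{get}(\mathsf{put}(a,n,x),n)\simeq x$ and $m\simeq n\lor\mathsf{get}(\mathsf{put}(a,n,x),m)\simeq\mathsf{get}(a,m)$;
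- any finite set of further computable clauses.

The last item accommodates datatypes such as lists and trees, given by constructors, selectors and a size function. Structural induction then follows from induction on size.

The *induction axiom* for a formula $G[n]$, with $n$ of sort $\mathsf{nat}$, is the universal closure of
$$G[0]\land\forall n.(G[n]\to G[n+1])\to\forall n.G[n].$$
The theory $T$ consists of $B$ and the induction axioms for all $\Sigma$-formulas. A *standard structure* is a model of $B$ in which $\mathsf{nat}$ is $\mathbb N$. Every standard structure is a model of $T$.

The theory $T$ contains Peano arithmetic. A finite list, table or term with entries from a fixed finite set of sorts can be represented by a number and one array per sort. When we argue *in a model $M$ of $T$*, "finite" means represented in $M$, and representations of the same object are identified. We then apply induction only to properties definable in $M$ with parameters.

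## 3 The Recursive Synthesis Problem and How to Solve It

We keep the specifications of [9] and enlarge the class of programs.

**Definition 1 (Specification).** A *specification* is a pair $\Lambda=\langle\Sigma_c,\forall\bar x\exists y.F[\bar x,y]\rangle$, where $F$ is any $\Sigma$-formula with free variables among $\bar x,y$. The inputs are represented by constants $\bar\alpha\in\Sigma_c$ that occur neither in $B$ nor in $F[\bar x,y]$. We write $F[y]$ for $F[\bar\alpha,y]$.

Assumptions about uncomputable symbols, such as their defining equations, are antecedents in $F$. A *program term* is built from computable terms by $\mathsf{ite}(l\simeq r,\cdot,\cdot)$, with $l$ and $r$ computable.

**Definition 2 (Recursive program).** A *program* $P$ consists of program terms $\bar\imath,\bar s,e,o$, where the terms $\bar\imath$ are ground. It computes $\mathsf{loop}(\bar\imath)$, where
$$\mathsf{loop}(\bar z)=\mathsf{ite}\big(e[\bar z]\simeq\top,\ o[\bar z],\ \mathsf{loop}(\bar s[\bar z])\big).$$
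Writing $\bar a_m$ for the entries of the arrays $\bar a$ at $m$, we let $\mathrm{Run}_P[y]$ be
$$\exists n,\bar a.\ \ \bar a_0\simeq\bar\imath\ \land\ \forall m\le n.\big(m\simeq n\lor(\neg e[\bar a_m]\land\bar a_{m+1}\simeq\bar s[\bar a_m])\big)\ \land\ e[\bar a_n]\ \land\ y\simeq o[\bar a_n],$$
with $\mathsf{ite}$ expanded into case distinctions.

This is only a normal form. Nested loops, auxiliary functions, and nested or mutual recursion compile into it in the usual way, with the call stack kept in arrays. By induction on $m$, the theory $T$ proves that at most one $y$ satisfies $\mathrm{Run}_P[y]$.

**Definition 3 (Solution, realizability).** A program $P$ is a *solution* for $\Lambda$ if
$$T\models\exists y.(\mathrm{Run}_P[y]\land F[y]).$$
The specification $\Lambda$ is *realizable* if it has a solution.

This is the notion of [9], with validity replaced by validity modulo induction. The verification of $P$ may use any invariants, including ones with uncomputable symbols. A solution terminates with a correct output in every standard structure.

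> **The Recursive Synthesis Problem under Realizability Assumptions.** Compute a solution for $\Lambda$, given that one exists.

One might hope to assume only that some program is correct in all standard structures. Then the problem is unsolvable, even for an algorithm that need not justify its output.

**Proposition 1.** *No algorithm maps every specification that has a program correct in all standard structures to such a program. This holds already for quantifier-free $F$ whose only uncomputable symbols are constants.*

**Worlds.** We first put $T$ into clausal form, taking $\neg,\land,\exists$ as the primitive connectives. For each $\Sigma$-formula $G$ with free variables $\bar x$, we introduce a predicate $d_G(\bar x)$. For each formula $\exists z.G$, we also introduce a Skolem function $h_{\exists z.G}$. Let $\Sigma^+$ be the extended signature. The *definitional clauses* are the clausal forms of
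$$d_G\leftrightarrow G\ \ (G\text{ atomic}),\qquad d_{\neg G}\leftrightarrow\neg d_G,\qquad d_{G\land G'}\leftrightarrow d_G\land d_{G'},$$
$$d_G(\bar x,z)\to d_{\exists z.G}(\bar x),\qquad d_{\exists z.G}(\bar x)\to d_G(\bar x,h_{\exists z.G}(\bar x)).$$
Let $N$ consist of $B$, the definitional clauses, and the unit clause $d_G$ for every induction axiom $G$ of $T$. In a model of $N$, each $d_G$ is equivalent to $G$. Hence every model of $N$ satisfies $T$.

The signature $\Omega_0$ describes one computable structure and a family of its extensions. It contains:

- the sorts of $\Sigma$ and the symbols of $\Sigma_c$, which form the *core*;
- a sort $W$ of worlds and a copy $\sigma^\circ$ of each sort $\sigma$;
- for each $f\in\Sigma^+$, a symbol $f^\circ$ on the copied sorts, with an extra first argument of sort $W$;
- for each $\sigma$, a predicate $D$ on $W\times\sigma^\circ$ and a function $j:W\times\sigma\to\sigma^\circ$;
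- a function $\omega$ from the sort of $y$ to $W$.

For a $\Sigma^+$-clause $C$, we obtain $C^w$ by moving its variables to the copied sorts, replacing each $f(\dots)$ by $f^\circ(w,\dots)$, and adding the literal $\neg D(w,x)$ for each variable $x$ of $C$.

**Definition 4 (World axioms).** The set $\mathcal W$ consists of:

- **(W0)** the clauses of $B$;
- **(W1)** $D(w,f^\circ(w,\bar x))$ for $f\in\Sigma^+$, and $D(w,j(w,x))$;
- **(W2)** $C^w$ for $C\in N$;
- **(W3)** $j(w,f(x_1,\dots,x_n))\simeq f^\circ(w,j(w,x_1),\dots,j(w,x_n))$ for $f\in\Sigma_c$;
- **(W4)** $j(w,x)\not\simeq j(w,x')\lor x\simeq x'$.

In a model of $\mathcal W$, each world $w$ determines a model $M_w$ of $N$, with domains $D(w,\cdot)$ and operations $f^\circ(w,\cdot)$. The map $j(w,\cdot)$ embeds the core into $M_w$.

**Definition 5 (Uniform conjecture).** For a $\Sigma$-formula $G[\bar x]$ and core variables $\bar x$, let
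$$\mathsf K\,G[\bar x]\ :=\ \forall w.\ d_G^\circ(w,j(w,\bar x))\simeq\top^\circ(w).$$
This says that $G$ holds of $\bar x$ in every world. The *uniform conjecture* of $\Lambda$ is $\exists y.\mathsf KF[y]$. Its Skolemized negation is the clause
$$d_F^\circ\big(\omega(y),j(\omega(y),y)\big)\not\simeq\top^\circ(\omega(y)).\tag{Goal}$$

Thus (Goal) claims that every candidate output fails in some world. Worlds may contain elements outside the core, including additional numbers. The next example shows why they must.

**Example 1.** Let $p$ be a computable predicate on $\mathsf{nat}$, and let $F[y]$ be $(\exists z.p(z))\to p(y)$. Then $\exists y.F[y]$ is valid, but the specification is not realizable. When $p$ is false everywhere, a solution would stop after finitely many tests with some output $b$. It would then fail when $p$ holds only at an untested number other than $b$. Accordingly, the uniform conjecture fails when $p$ is false on the core and some world has a witness for $p$ outside the core.

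## 4 Superposition with Recursive Synthesis

We first present the calculus (Section 4.1) and then turn its refutations into programs (Section 4.2).

### 4.1 The $\mathsf{SupW}$ Calculus

Induction inside each world is part of (W2). We also need induction over the core, for formulas that may speak about all worlds at once. We provide it by least witnesses, in the style of Hilbert's $\varepsilon$-calculus.

Let $\Omega$ be the smallest extension of $\Omega_0$ that has a function symbol $\mu_\varphi$ for each quantifier-free $\Omega$-formula $\varphi[\bar x,z]$. The arguments of $\mu_\varphi$ have the sorts of $\bar x$, and its value has the sort of $z$. The calculus consists of the standard superposition rules and the premise-free rules of Figure 1.

| Rule | Conclusion | Condition |
|---|---|---|
| (Ax) | $C$ | $C\in\mathcal W$, or $C$ is (Goal) |
| (Min1) | $\mathrm{cnf}(\varphi[\bar x,z]\to\varphi[\bar x,\mu_\varphi(\bar x)])$ | $\varphi$ is quantifier-free |
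| (Min2) | $\mathrm{cnf}(\varphi[\bar x,z]\to\mu_\varphi(\bar x)\le z)$ | $\varphi$ is quantifier-free and $z$ has the core sort $\mathsf{nat}$ |

**Fig. 1.** The additional rules of $\mathsf{SupW}$. The two implications are the *Min axioms* of $\mu_\varphi$.

There are no answer terms and no computability conditions. In particular, $\varphi$ may contain the copies of uncomputable symbols.

**Theorem 1 (Soundness).** *From every $\mathsf{SupW}$ refutation for $\Lambda$, one can compute a solution for $\Lambda$.*

**Example 2.** For specification (1), let $\mu$ be the constant $\mu_\varphi$ for $\varphi[z]=\neg\mathsf{ok}(z)$. The instance $y\mapsto\mu$ of (Goal) says that, in the world $\omega(\mu)$, the assumptions of (1) hold and $\mu$ is not to blame. By (W3) and (W4), the core satisfies $\mathsf{ok}(0)$ and $\neg\mathsf{ok}(\alpha)$.

The instance $z\mapsto\alpha$ of (Min1) gives $\neg\mathsf{ok}(\mu)$, so $\mu\not\simeq0$. The instance $z\mapsto\mu\mathbin{\dot-}1$ of (Min2) then gives $\mathsf{ok}(\mu\mathbin{\dot-}1)$. By (W3), these facts hold in $\omega(\mu)$. Hence $\mu$ is to blame there, a contradiction.

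### 4.2 Extraction of Programs from Refutations

Fix a Herbrand set $H$ of the refutation, given as a list of axioms with grounding substitutions. We keep Min axioms unclausified, and we consider only the sorts and symbols of $H$. Let $\mu_1,\dots,\mu_k$ be its $\mu$-symbols, ordered so that the axioms of $\mu_i$ contain none of $\mu_{i+1},\dots,\mu_k$.

The program tries to build a model of $H$. It uses the actual input structure as the core, and finite approximations for the worlds and the functions $\mu_i$. Since $H$ is unsatisfiable, some axiom is always false, and the program repairs it. Eventually the world of some candidate $b$ cannot be repaired, and $b$ is the output.

We describe the program in an arbitrary model $M$ of $T$. For each element $a$ of $M$ we use a constant $\langle a\rangle$. A *symbolic term* is a ground term over $\Sigma^+$ and these constants. Symbolic terms are data, so building and comparing them executes no uncomputable symbol.

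**Definition 6 (Store, arrangement).** A *store* consists of a finite repetition-free list of symbolic terms, in which each term follows its proper subterms, and a finite set of ground clauses over the listed terms. An *arrangement* of the store is a sort-respecting equivalence relation $\sim$ on the listed terms such that:

1. $f(\bar t)\sim f(\bar t')$ whenever both terms are listed and $\bar t\sim\bar t'$;
2. every clause of the store is true when $\simeq$ is read as $\sim$.

We encode an arrangement by giving, for each listed term, the position of the first term in its class. If the store has an arrangement, we take the lexicographically least one. Then $\mathrm{rep}(t)$ is the first term in the class of $t$ if $t$ is listed, and $t$ itself otherwise.

The program keeps a store $S_b$ for each element $b$ of the output sort, with representative function $\mathrm{rep}_b$. All but finitely many stores are empty. It also keeps finite tables $\tau_1,\dots,\tau_k$.

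**Definition 7 (Current structure, violation).** The *current structure* has the $\Sigma_c$-reduct of $M$ as its core. The sort $W$ is the output sort of $M$, and $\omega$ is the identity. The sort $\sigma^\circ$ consists of the symbolic terms of sort $\sigma$. Further,
$$f^\circ(b,\bar t)=\mathrm{rep}_b(f(\bar t)),\qquad j(b,a)=\mathrm{rep}_b(\langle a\rangle),\qquad D(b,t)\iff\mathrm{rep}_b(t)=t.$$
The value $\mu_i(\bar c)$ is $\tau_i(\bar c)$ if this entry exists. Otherwise it is a fixed default, which is $0$ for the sort $\mathsf{nat}$.

The *current violation* is the axiom of the first instance in $H$ that is false in this structure, together with the values that the instance gives to its variables.

The axioms (W0) hold in the current structure. So do the axioms (W1), because $\mathrm{rep}_b$ is idempotent. Any violation of (W2)–(W4) or (Goal) has a *world* $b$, namely the value of $w$ or of $\omega(y)$. It also has a *lesson*, which is the following ground clause.

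| Axiom | Values | Lesson |
|---|---|---|
| (W2) $C^w$ | $\bar x\mapsto\bar t$ | $C[\bar t]$ |
| (W3) | $\bar x\mapsto\bar a$ | $\langle f^M(\bar a)\rangle\simeq f(\langle a_1\rangle,\dots,\langle a_n\rangle)$ |
| (W4) | $x\mapsto a,\ x'\mapsto a'$ | $\langle a\rangle\not\simeq\langle a'\rangle$ |
| (Goal) | $y\mapsto b$ | $\neg d_F(\langle b\rangle)$ |

The *consulted terms* of such a violation are the terms to which $\mathrm{rep}_b$ is applied when all parts of its axiom are evaluated at its values. Figure 2 shows the extracted program.

```
Solve(i):
    if i = k+1 then return the current violation
    τ_i := empty table
    loop
        v := Solve(i+1)
        if v is a Min axiom of μ_i with values x̄ ↦ c̄, z ↦ c'
            then τ_i(c̄) := c'
            else return v

Main:
    let all stores be empty
    loop
        v := Solve(1);  b := the world of v
        add the lesson and the consulted terms of v to S_b
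        if S_b has no arrangement then return b
```

**Fig. 2.** The program $P_H$. New terms, with their missing subterms, are appended at the end of a store.

Since $k$ is fixed, $P_H$ consists of nested loops on finite data. It is therefore a program in the sense of Definition 2. Its correctness rests on the following notion.

**Definition 8 (Certificate).** Fix a finite part of $\Sigma^+$ and a finite set $N'\subseteq N$. A *certificate* for $b$ is a store over this signature that has no arrangement, and in which every clause is one of the following:

1. a ground instance of a clause in $N'$;
2. a literal over $\Sigma_c$ and the constants $\langle a\rangle$ that is true in $M$;
3. $\neg d_F(t)$, where $t$ is a term over $\Sigma_c$ and the constants $\langle a\rangle$ whose value is $b$.

**Lemma 1.** *If $b$ has a certificate in $M$, then $M\models F[b]$.*

Termination requires more work, because a repair can invalidate earlier ones and change the candidates $b$. We treat the inner loops first. The next lemma is stated for arbitrary definable functions so that it can be applied to limits of approximations.

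**Lemma 2.** *Let $1\le i\le k+1$. Interpret $(b,t)\mapsto\mathrm{rep}_b(t)$ and $\mu_1,\dots,\mu_{i-1}$ by arbitrary well-sorted functions definable in $M$. Then $\mathrm{Solve}(i)$ terminates in $M$. It returns an axiom that is false at the returned values and is not a Min axiom of any of $\mu_i,\dots,\mu_k$.*

**Lemma 3.** *The loop of $\mathrm{Main}$ terminates in $M$.*

*Proof (of Theorem 1).* Let $M$ be any model of $T$. By Lemma 3, $P_H$ returns some $b$ whose store has no arrangement. Let $N'$ contain the clauses $C$ for which $C^w$ is used in $H$. Every lesson in $S_b$ has one of the forms of Definition 8. For (W4), note that a violation implies $a\ne a'$. Hence $S_b$ is a certificate for $b$, and $M\models F[b]$ by Lemma 1. ∎

**Example 3.** Take the Herbrand set of Example 2, with its two Min instances listed first. Suppose that $\mathsf{ok}(0)$ and $\neg\mathsf{ok}(\alpha)$ hold. The default value $\mu=0$ violates (Min1), so $\mu$ is set to $\alpha$. After that, (Min2) is violated as long as version $\mu-1$ fails. Thus $\mathrm{Solve}(1)$ executes
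$$\mu:=\alpha;\quad\textbf{while }\neg\mathsf{ok}(\mu\mathbin{\dot-}1)\textbf{ do }\mu:=\mu\mathbin{\dot-}1.$$
All lessons concern the world of the final value of $\mu$, and Main returns that value.

## 5 Completeness of $\mathsf{SupW}$ under Realizability Assumptions

The main result of this paper characterizes realizability without reference to programs.

**Theorem 2 (Completeness under Realizability).** *For every specification $\Lambda$, the following are equivalent:*

1. *$\Lambda$ is realizable by a recursive program.*
2. *The uniform conjecture $\exists y.\mathsf KF[y]$ follows from $\mathcal W$ and the induction axioms for all $\Omega_0$-formulas.*
3. *Every fair $\mathsf{SupW}$ derivation for $\Lambda$ reaches $\square$.*

*In this case, $P_H$ is a solution for every Herbrand set $H$ of every refutation.*

Theorem 1 leads from (3) back to (1). To go from (1) to (2), we run a solution in the core and show that every world sees the same run. Call a formula *persistent* if it is built from computable literals by $\land$, $\lor$, $\exists$, and bounded quantifiers $\forall m\le t$ with $t$ computable. The formula $\mathrm{Run}_P$ is persistent.

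**Lemma 4.** *Consider a model of $\mathcal W$ and of the induction axioms for all $\Omega_0$-formulas. If a persistent formula holds of $\bar a$ in the core, then it holds of $j(w,\bar a)$ in every $M_w$.*

To go from (2) to (3), we show that the Min axioms supply full induction.

**Lemma 5.** *Every model of $B$ and of all Min axioms satisfies the induction axioms for all $\Omega$-formulas.*

*Proof (of Theorem 2).* (1)⇒(2). Let $P$ be a solution, and take a model of the axioms in (2). Expand its core to a $\Sigma$-structure by making every uncomputable symbol constantly equal to the default of its sort. The expansion is definable in the core, so it satisfies $T$. Hence $\mathrm{Run}_P[b]$ holds in the core for some $b$.

Let $w$ be any world. By Lemma 4, $M_w\models\mathrm{Run}_P[j(w,b)]$. Since $M_w\models T$, the output of $P$ in $M_w$ is unique and satisfies $F$. Therefore $M_w\models F[j(w,b)]$. This proves $\mathsf KF[b]$.

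(2)⇒(3). By Lemma 5, every model of $\mathcal W$ and the Min axioms satisfies the uniform conjecture, and so falsifies (Goal). The axioms of $\mathsf{SupW}$ are thus unsatisfiable, and every fair derivation reaches $\square$.

(3)⇒(1). The axioms are countable, so a fair derivation exists. Apply Theorem 1, whose proof also gives the last claim. ∎

**Remark 1.** Our proof of (1)⇒(2) uses the induction axioms from the verification of $P$, once in the worlds and once in the core. Beyond these, it uses one for uniqueness of the run and one for Lemma 4. In this sense, synthesis needs almost no induction formulas beyond those needed for verification.

**Primitive Recursion.** The calculus of [11] produces primitive recursive programs. It uses *magic axioms*, which are induction axioms for formulas asserting that an output exists. Their counterpart in our setting has an exact characterization.

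**Definition 9 (Primitive recursive solution, magic axiom).** The *primitive recursive functions over $\Sigma_c$* are generated from the computable symbols, projections and $\mathsf{ite}(x_1\simeq x_2,x_3,x_4)$ by composition and by simultaneous recursion
$$\bar f(0,\bar x)=\bar g(\bar x),\qquad\bar f(n+1,\bar x)=\bar g'(n,\bar x,\bar f(n,\bar x)).$$
Using arrays, $T$ defines these functions and proves their equations. A *primitive recursive solution* is a ground term $p$ over them with $T\models F[p]$.

A *magic axiom* is the induction axiom on $n$ for a formula $\exists\bar z.\mathsf KG[n,\bar z,\bar x]$, where $G$ is any $\Sigma$-formula.

**Theorem 3 (Completeness for Primitive Recursion).** *A specification has a primitive recursive solution if and only if $\mathcal W$, (Goal) and the magic axioms are together unsatisfiable. Hence fair superposition on their clausal forms reaches $\square$ exactly for these specifications.*

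The magic axioms may be combined here by arbitrary classical reasoning. They are nevertheless strictly weaker than the full calculus.

**Example 4.** Let $u$ be uncomputable, and let $\mathit{Ack}$ be the conjunction of the universally closed equations
$$u(0,n)\simeq n+1,\qquad u(m+1,0)\simeq u(m,1),\qquad u(m+1,n+1)\simeq u(m,u(m+1,n)).$$
Let $G[m,n,z]$ be $\mathit{Ack}\to z\simeq u(m,n)$, and let $F[y]$ be $G[\alpha_1,\alpha_2,y]$. Induction on $m$ for $\forall n\exists z.\mathsf KG$, with a side induction on $n$, proves the uniform conjecture. So $\mathsf{SupW}$ finds a solution.

Over arithmetic and arrays alone, there is no primitive recursive solution, since the Ackermann function is not primitive recursive. A calculus with only primitive recursive output, such as that of [11], is therefore incomplete however it chooses its induction formulas.

## 6 Related Work

**Saturation-Based Synthesis.** The framework with uncomputable symbols is due to [13]. The closest earlier result is the completeness theorem of [9] for recursion-free programs. Recursion was added in [11] with a soundness proof, and our magic axioms adapt theirs. Hetzl and Vierling [10] characterize what saturation with an unrestricted induction rule can refute, but do not consider synthesis.

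**Deductive Approaches to Synthesis.** Deriving recursion from induction goes back to work such as [17], and Tammet [24] proves completeness of resolution for answers with case analysis. Hozzová and Bjørner [12] read uncomputable symbols as universally quantified after the output, for quantifier-free specifications and recursion-free programs. The uniform conjecture follows that quantifier order. It also varies the domains, which Example 1 shows to be necessary. Other methods for recursive synthesis start from sketches and termination measures [5], or obtain decidability for coherent programs over uninterpreted functions [16].

**Related Completeness Results.** Voronkov [25] shows that no system extracts all total recursive functions from proofs, and Kim [14] shows that synthesis over standard arithmetic is $\Sigma^0_3$-complete. Proposition 1 is a routine inseparability argument that adds the promise of realizability.

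Characterizing computability by invariance across extensions is an idea of Fraïssé [8], developed by Moschovakis [19]. Lemma 4 is an instance of the usual persistence under end extensions [6]. Statements of the shape $\forall x\exists y.\mathsf KF$ also occur in epistemic arithmetic [7], and related term extraction is known for nonstandard arithmetic [4]. Theorem 2 differs in equating provability of a first-order sentence with the existence of a verified program, in the presence of uninterpreted sorts and uncomputable symbols.

**Programs from Classical Proofs.** The procedure Solve is the $\varepsilon$-substitution method of Hilbert and Ackermann [1], and Lemma 2 follows the known continuity argument for it [23, 2]. Taking lexicographically least assignments is the device behind the arithmetized completeness theorem. Our addition is the outer loop, which approximates one counter-model per candidate output. It removes both the uncomputable symbols and the usual restriction to existential $F$. Theorem 3 relies on conservation results of Harrington, Parsons and Kohlenbach [22, 21, 15].

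## 7 Summary and Outlook

We reduced recursive synthesis with uncomputable symbols to proving one first-order sentence by induction. The resulting calculus finds a solution whenever some program can be verified by induction, and each of its refutations yields a verified program. Magic axioms account exactly for the primitive recursive solutions. No complete method exists for correctness in standard structures alone.

Three matters remain. The choice of induction formulas needs heuristics, as in all inductive theorem proving. We make no claim about the efficiency of the extracted programs, and the calculus has not been implemented. Finally, our solutions terminate in all models of $T$. Programs that terminate only under an uncomputable precondition are not covered.

## Appendix

### A Proofs from Section 3

*Proof (of Proposition 1).* Let $A_0,A_1\subseteq\mathbb N$ be disjoint recursively enumerable sets that no decidable set separates. Recursively enumerable sets are Diophantine [18]. So there are arithmetic terms $p_i,q_i$ such that $e\in A_i$ if and only if $p_i(e,\bar u)=q_i(e,\bar u)$ for some natural numbers $\bar u$.

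Take $\bar u$ as uncomputable constants, use no further symbols or base clauses, and let
$$F_e[y]\ :=\ \bigvee_{i\in\{0,1\}}\big(y\simeq i\land p_i(e,\bar u)\not\simeq q_i(e,\bar u)\big).$$
Every $e$ lies outside some $A_i$. The program that returns this $i$ is correct in all standard structures.

Suppose an algorithm produced a correct program for every $F_e$. Run this program in a fixed computable standard interpretation of $\Sigma_c$. Its output $i(e)$ does not depend on $\bar u$, so $i(e)\in\{0,1\}$ and $e\notin A_{i(e)}$. The decidable set $\{e\mid i(e)=1\}$ then contains $A_0$ and is disjoint from $A_1$, a contradiction. ∎

### B Proofs from Section 4

All arguments in this section take place in a model $M$ of $T$.

*Proof (of Lemma 1).* Suppose $M\not\models F[b]$. We assign a value $\mathrm{val}(t)$ in $M$ to each listed term of the certificate, following the order of the list.

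- $\mathrm{val}(\langle a\rangle)=a$.
- $\mathrm{val}(f(\bar t))=f^M(\mathrm{val}(\bar t))$ for $f\in\Sigma$.
- $\mathrm{val}(d_G(\bar t))$ is $\top$ if $M\models G[\mathrm{val}(\bar t)]$, and $\bot$ otherwise.
- For $h_{\exists z.G}(\bar t)$, we reuse the value of an earlier term with the same top symbol and the same argument values, if there is one. Otherwise we choose some $c$ with $M\models G[\mathrm{val}(\bar t),c]$, or the default if no such $c$ exists.

Only a fixed finite set of formulas $G$ is involved. These conditions are therefore expressed by one $\Sigma$-formula about the arrays that hold the values. The assignment exists by induction on the position in the list.

Let $s\sim t$ mean $\mathrm{val}(s)=\mathrm{val}(t)$. Condition 1 of Definition 6 holds by construction. For condition 2 we check each kind of clause:

- Instances of clauses in $B$ hold because $M\models B$.
- Instances of definitional clauses hold by the choice of values for $d_G$ and $h_{\exists z.G}$.
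- The clause $d_G$ for an induction axiom $G$ holds because $M\models T$.
- Literals of the second kind in Definition 8 hold because $\mathrm{val}$ gives their terms their values in $M$.
- The literal $\neg d_F(t)$ holds because $\mathrm{val}(t)=b$ and $M\not\models F[b]$.

So $\sim$ is an arrangement, which contradicts the definition of a certificate. ∎

*Proof (of Lemma 2).* We use downward induction on $i$, outside $M$, for all definable interpretations at once. Runs relative to such an interpretation are definable in $M$, and they are unique by induction on their length.

For $i=k+1$, the current structure is a first-order structure and $H$ is unsatisfiable. Hence a violation exists.

Let $i\le k$, and let $\mu_i=\mu_\varphi$. The function given by a finite table is definable. By the induction hypothesis, each call of $\mathrm{Solve}(i+1)$ terminates. The axiom it returns contains none of $\mu_{i+1},\dots,\mu_k$, so its falsity at the returned values does not depend on their tables. It remains to show that the loop exits.

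*Updates.* The truth of $\varphi$ at given values does not change during the loop. Every entry $\tau_i(\bar c)=c'$ satisfies $\varphi[\bar c,c']$, because the antecedent of a violated Min axiom is true. There are two kinds of update.

- If (Min1) is violated at $\bar c,c'$, then $\varphi[\bar c,\mu_i(\bar c)]$ is false. So the entry at $\bar c$ was undefined, and $c'\ne\mu_i(\bar c)$.
- If (Min2) is violated, then $c'<\mu_i(\bar c)$.

Thus every update changes the value $\mu_i(\bar c)$, and every update at $\bar c$ after the first decreases a number.

*The limit.* Suppose the loop does not exit. By induction, round $n$ exists for every number $n$ of $M$. Let $\mu_i^n$ be the function used in that round. By the least number principle, $\mu_i^n(\bar c)$ is eventually constant for each $\bar c$. The pointwise limit $\mu_i^\infty$ is definable in $M$.

By the induction hypothesis, $\mathrm{Solve}(i+1)$ terminates relative to $\mu_i^\infty$, with some result $v$. Let $L$ be the finite list of arguments at which this run evaluates $\mu_i$. If $v$ is a Min axiom of $\mu_i$ with values $\bar c,c'$, include $\bar c$ in $L$.

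By induction along $L$, there is an $n$ such that $\mu_i^m$ agrees with $\mu_i^\infty$ on $L$ for all $m\ge n$. By induction on the length of the run, the call in round $n$ performs the same run and returns $v$. Since the loop does not exit, round $n$ updates the entry at $\bar c\in L$. Then $\mu_i^{n+1}(\bar c)\ne\mu_i^n(\bar c)$, contrary to the choice of $n$. ∎

The next lemma says that the main loop cannot repeat a lesson while the relevant representatives stay the same.

**Lemma 6.** *Let $v$ be a violation of (W2)–(W4) or (Goal) with world $b$, for the current stores. Then $S_b$ lacks the lesson of $v$ or one of its consulted terms.*

*Proof.* Suppose $S_b$ contains all of them. Write $\mathrm{rep}$ for $\mathrm{rep}_b$.

Let the axiom be $C^w$ with values $\bar x\mapsto\bar t$. Its literals $\neg D(w,x_l)$ are false, so $\mathrm{rep}(t_l)=t_l$ for all $l$. We claim that the translation of each subterm $s$ of $C$ has the value $\mathrm{rep}(s[\bar t])$. For variables this has just been shown. For $s=f(s_1,\dots,s_n)$, the induction hypothesis gives the value
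$$\mathrm{rep}\Big(f\big(\mathrm{rep}(s_1[\bar t]),\dots,\mathrm{rep}(s_n[\bar t])\big)\Big).$$
The argument of the outer $\mathrm{rep}$ is a consulted term, so it is listed. The term $s[\bar t]$ is listed because it occurs in the lesson. These two terms have the same top symbol and equivalent arguments. They therefore have the same representative, which proves the claim.

Listed terms are equivalent exactly when their representatives are equal. The arrangement satisfies a literal of $C[\bar t]$, so the corresponding literal of $C^w$ is true. This contradicts the violation.

For (W3), (W4) and (Goal), a subterm $j(\cdot,r)$ whose core argument $r$ has value $a$ evaluates to $\mathrm{rep}(\langle a\rangle)$. By the same computation, the two sides of the literal between world terms evaluate to the representatives of the two sides of the lesson. That literal is therefore true, again a contradiction. ∎

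*Proof (of Lemma 3).* By Lemma 2, each call of $\mathrm{Solve}(1)$ returns a violation that is not a Min axiom. Since (W0) and (W1) always hold, this violation has a world and a lesson. Suppose the loop does not exit. Then round $n$ exists for every number $n$ of $M$, and all stores always have an arrangement. Let $\mathrm{rep}^n_b$ be the representative functions used in round $n$.

*Convergence.* Fix $b$ and $t$. If $t$ is never listed in $S_b$, then $\mathrm{rep}^n_b(t)=t$ for all $n$. Otherwise $t$ has a fixed position $l$ from some round on, because stores grow only at the end.

An arrangement of a later store restricts to an arrangement of an earlier one, and its code restricts to an initial part. Hence the first $l$ entries of the least code never decrease lexicographically. These entries range over a finite set, so they are eventually constant. Thus $\mathrm{rep}_b^n(t)$ is eventually constant. The pointwise limit $\mathrm{rep}^\infty$ is definable in $M$.

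*The limit.* By Lemma 2, $\mathrm{Solve}(1)$ terminates relative to $\mathrm{rep}^\infty$, with some result $v$. Let $L$ be the finite list of pairs $(b,t)$ at which $\mathrm{rep}^\infty$ is used in this run or in the evaluation of $v$. By induction along $L$, there is an $n$ such that $\mathrm{rep}^m$ agrees with $\mathrm{rep}^\infty$ on $L$ for all $m\ge n$.

Rounds $n$ and $n+1$ therefore both obtain the violation $v$, with the same lesson and the same consulted terms. Round $n$ adds these to the store of the world of $v$. Round $n+1$ then contradicts Lemma 6. ∎

### C Proofs from Section 5

*Proof (of Lemma 4).* Fix $w$ and write $j$ for $j(w,\cdot)$. We first show, by induction on the core number $n$, that every number $x\le j(n)$ of $M_w$ equals $j(m)$ for some core number $m\le n$. This property is expressed by an $\Omega_0$-formula.

By (W3), $j(0)$ is the zero of $M_w$, so $x\le j(0)$ implies $x=j(0)$. Also $j(n+1)=j(n)+1$ in $M_w$. Since $M_w\models B$, the inequality $x\le j(n+1)$ implies $x\le j(n)$ or $x=j(n+1)$. This completes the induction.

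We now proceed by the structure of the persistent formula. Literals are preserved by (W3) and (W4). The cases $\land$, $\lor$ and $\exists$ are immediate. Bounded universal quantifiers are preserved by the property just shown. ∎

*Proof (of Lemma 5).* By (Min1), $\exists z.\varphi[\bar x,z]$ is equivalent to $\varphi[\bar x,\mu_\varphi(\bar x)]$ for quantifier-free $\varphi$. Eliminating quantifiers from the inside, we find that every $\Omega$-formula is equivalent to a quantifier-free one.

Suppose the induction axiom for $G[\bar x,n]$ fails at $\bar c$. Let $\varphi$ be a quantifier-free equivalent of $\neg G$, and let $m=\mu_\varphi(\bar c)$. By (Min1), $G[\bar c,m]$ is false. So $m\ne0$, and $m=m'+1$ for some $m'$. By the induction step, $G[\bar c,m']$ is false. Now (Min2) gives $m'+1\le m'$, which contradicts $B$. ∎

For Theorem 3 we use the system $\mathsf{WKL}_0$ of second-order arithmetic, which has recursive comprehension, $\Sigma^0_1$-induction and weak König's lemma. We need two published results.

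- **Compactness** [22, Section IV.3]. $\mathsf{WKL}_0$ proves that a countable set of propositional formulas is satisfiable if all its finite subsets are.
- **Witnessing.** Let $\theta(\nu,n)$ be primitive recursive in a function parameter $\nu$. If $\mathsf{WKL}_0$ proves $\forall\nu\exists n.\theta(\nu,n)$, then there is a functional $\Phi$ such that Peano arithmetic with the function symbol $\nu$ proves $\theta(\nu,\Phi(\nu))$. Here $\Phi$ is built from $\nu$ and the initial functions by composition and ordinary primitive recursion. This combines Harrington's conservation theorem [22, Section IX.2] with the relativized theorem of Parsons [21]. See [15] for a direct treatment with function parameters.

*Proof (of Theorem 3).*

**From a solution to unsatisfiability.** Take a model of $\mathcal W$ and the magic axioms. We claim that, for every primitive recursive $f$ over $\Sigma_c$ and all core elements $\bar a$, there is a core element $b$ with
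$$M_w\models f(j(w,\bar a))\simeq j(w,b)\quad\text{for all worlds }w.$$
Here $f$ is read in $M_w$ through its definition in $T$. We argue by induction on the construction of $f$.

For computable symbols the claim is (W3), and for $\mathsf{ite}$ it follows from (W4). Projections and composition are immediate.

For simultaneous recursion, let $G[n,\bar z,\bar x]$ be the $\Sigma$-formula that defines $\bar f(n,\bar x)\simeq\bar z$. The claim for $\bar g$ gives $\exists\bar z.\mathsf KG[0,\bar z,\bar a]$. Suppose $\mathsf KG[n,\bar b,\bar a]$ holds. The claim for $\bar g'$ at $(n,\bar a,\bar b)$ gives core elements $\bar b'$. Every $M_w$ satisfies the recursion equations, and $j$ commutes with adding $1$. Hence $\mathsf KG[n+1,\bar b',\bar a]$ holds. The magic axiom for $G$ now yields the claim for $\bar f$.

Apply the claim to a primitive recursive solution $p$. Each $M_w$ satisfies $F[p]$, so $\mathsf KF[b]$ holds for some $b$. Thus (Goal) is false.

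**From unsatisfiability to a solution.** Let $\Gamma$ be a finite unsatisfiable subset of the axioms, including (Goal). Let $N'$ consist of $\top\not\simeq\bot$ and all $C\in N$ such that $C$ or $C^w$ belongs to $\Gamma$. Fix a finite part of $\Sigma^+$ that contains $0,1,+,\top,\bot$, all symbols whose originals or copies occur in $\Gamma$, and the defaults of all sorts involved.

A *name* is a computable ground term of this signature. We write $\underline m$ for the numeral $0+1+\dots+1$. We code terms and equations by distinct numbers, with subterms before terms.

For a function $\nu$ on numbers, let $\Delta(\nu)$ contain:

- for all names $s,t$ of the same sort, $s\simeq t$ if $\nu(\ulcorner s\simeq t\urcorner)=0$, and $s\not\simeq t$ otherwise;
- for each name $t$ of sort $\mathsf{nat}$, the equation $t\simeq\underline{\nu(\ulcorner t\urcorner)}$.

A *$\nu$-proof* of a ground atom $A$ is a store, without constants $\langle a\rangle$, that has no arrangement and whose clauses are ground instances of $N'$, members of $\Delta(\nu)$, or $\neg A$. Being a $\nu$-proof is primitive recursive in $\nu$.

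*Claim.* $\mathsf{WKL}_0$ proves that for every $\nu$ there are a name $t$ and a $\nu$-proof of $d_F(t)$.

Suppose that some model of $\mathsf{WKL}_0$ contains a counterexample $\nu$. From it we construct a model of $\Gamma$. Terms, numbers and sets below are those of the model of $\mathsf{WKL}_0$.

Let $W$ consist of all congruences on ground terms that satisfy $\Delta(\nu)$ and all ground instances of $N'$. Apply Compactness to these clauses, the ground equality axioms and $\neg A$. Since a congruence restricts to an arrangement of any store whose clauses it satisfies, we obtain
$$A\text{ holds in every }w\in W\iff A\text{ has a }\nu\text{-proof}.\tag{2}$$
By the choice of $\nu$, for each name $t$ of the output sort, some $w\in W$ falsifies $d_F(t)$. In particular, $W$ is not empty. All its members agree on names, because they satisfy $\Delta(\nu)$.

Let the core consist of the classes $[t]$ of names under this common congruence. Let $\sigma^\circ$ consist of all ground terms of sort $\sigma$. Write $r_w(t)$ for the term with the least code in the $w$-class of $t$, and put
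$$f^\circ(w,\bar t)=r_w(f(\bar t)),\qquad j(w,[t])=r_w(t),\qquad D(w,t)\iff r_w(t)=t.$$
Choose $\omega([t])$ to be a member of $W$ that falsifies $d_F(t)$. This choice need not be definable, since $\omega$ occurs in no magic axiom.

Each $M_w$ is isomorphic to the quotient of the ground terms by $w$, so it satisfies $N'$. The map $j(w,\cdot)$ embeds the core into $M_w$, so the core satisfies the clauses of $B$ in $N'$. Thus the world axioms in $\Gamma$ hold, and (Goal) holds by the choice of $\omega$.

For a magic axiom, fix names $\bar t$ of its parameters. By (2), the formula $\exists\bar z.\mathsf KG\big[[\underline m],\bar z,[\bar t]\big]$ holds if and only if there are names $\bar s$ and a $\nu$-proof of $d_G(\underline m,\bar s,\bar t)$. This is a $\Sigma^0_1$ property of $m$. By $\Delta(\nu)$, every core number has the form $[\underline m]$. The magic axiom therefore follows from $\Sigma^0_1$-induction.

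We have built a model of $\Gamma$, which is impossible. This proves the claim.

By Witnessing, there is a primitive recursive functional $\Phi$ such that, provably, $\Phi(\nu)$ codes a name $t$ and a $\nu$-proof of $d_F(t)$.

Evaluation of names is primitive recursive over $\Sigma_c$: process the codes in increasing order and keep the values in one array per sort. So the following function $\nu_0$ is also primitive recursive over $\Sigma_c$. It maps the code of a numeric name to its value, the code of a true equation between names to $0$, and every other number to $1$. Let $p$ compute $\Phi(\nu_0)$ and return the value of the name $t$ coded by the result.

In any model $M$ of $T$, the numbers of $M$ with $\nu_0$ satisfy Peano arithmetic in the extended language, and all literals of $\Delta(\nu_0)$ are true. The $\nu_0$-proof coded by $\Phi(\nu_0)$ is therefore a certificate for the value of $p$. By Lemma 1, $M\models F[p]$. Hence $p$ is a primitive recursive solution. ∎
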